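\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BR}{\mathbb R}\newcommand{\BC}{\mathbb C}\newcommand{\BZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GP}{\mathrm{GP}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\rk}{\operatorname{rk}}\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CL}{\mathcal L}\newcommand{\CW}{\mathcal W}\newcommand{\CD}{\mathcal D}\newcommand{\CZ}{\mathcal Z}
\newcommand{\be}{\mathbf e}\newcommand{\bh}{\mathbf h}\newcommand{\bff}{\mathbf f}
\newcommand{\hb}{\mathbf h^\flat}\newcommand{\hf}{\tfrac12}
\newcommand{\pair}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
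\numberwithin{equation}{section}

\begin{document}
\title[Strongly tempered spaces at the archimedean places]{Strongly tempered hyperspherical Hamiltonian spaces at the archimedean places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao, Wan and Zhang listed the strongly tempered BZSV quadruples and showed, for many of them, that the unramified local relative character is $L(1/2,\Pi,\hat\rho)/L(1,\Pi,\Ad)$. We decide when this identity holds over $\BR$ and $\BC$. It holds for every reductive quadruple in the list, polarized or not, and fails for every non-reductive one. When the nilpotent orbit is even, we recover the $L$-value as the leading coefficient of the relative character as the additive character tends to infinity. This includes the Bessel, Ginzburg--Rallis, $E_6$ and $E_7$ models.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The local relative character}
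Let $\Delta=(G,H,\rho_H,\iota)$ be a strongly tempered quadruple in the duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BSV}. Here $H\subset G$ are split reductive groups, $\rho_H$ is a symplectic representation of $H$, and $\iota:\SL_2\to G$ commutes with $H$. The dual of $\Delta$ is a symplectic representation $\hat\rho$ of $\hat G$. We always divide $G$ and $H$ by $Z_G\cap\ker\rho_H$.

By \emph{the list} we mean Tables 21--26 of Mao--Wan--Zhang \cite{MWZ}, together with the quadruples glued from them in \cite[\S9]{MWZ}. We write 22.3 for the third entry of Table 22. A quadruple is \emph{reductive} if $\iota$ is trivial, as in Tables 21 and 22. Theorem 1.7 of \cite{MWZ} concerns unramified finite places. It says that for Tables 21--24, apart from 22.4, the local relative character equals
$$\CL_\Delta=\frac{L(1/2,\Pi,\hat\rho)}{L(1,\Pi,\Ad)}.$$

In this paper the local field $F$ is $\BR$ or $\BC$, and groups are identified with their $F$-points. Fix a Cartan involution $\vartheta$ compatible with $H$ and $\iota$, with maximal compact subgroups $K$ and $K_H$. Let $\Pi$ be the tempered spherical representation with imaginary parameter $\lambda$, and $\varphi_\lambda$ its spherical function. Let $\Phi$ be the absolute value of the normalized matrix coefficient of the Gaussian in the Weil representation attached to $\rho_H$. For reductive $\Delta$, the local relative character is
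$$I_\Delta(\lambda)=\int_H\varphi_\lambda(h)\Phi(h)\,dh.$$

Now let $(\be,\bh,\bff)$ be the triple of $\iota$, and suppose that $\iota$ is \emph{even}, that is, $\operatorname{ad}\bh$ has even eigenvalues. Let $M$, $U$, $U^+$ be the subgroups on which these are zero, negative and positive. Normalize an invariant form on $\mathfrak g$ so that $(\be,\bff)=1$ on each simple factor where $\iota$ is non-trivial. For $t>0$, define a character of $U$ by
$$\psi_t(\exp X)=e^{it\Re(\be,X)}.$$
The integral over $U$ needs a regularization, and we use Abel summation. Let $\chi$ be the positive character of $M$ with $\chi(\exp X)=e^{\Re(\bh,X)}$, extended to $G=U^+MK$. Realize $\Pi$ on $L^2(U,\sigma)$, where $\sigma$ is the spherical representation of $M$ with parameter $\lambda$. If $v$ is the unit spherical vector, the vectors $v_\varepsilon=\chi^\varepsilon v$ tend to $v$ as $\varepsilon\to0^+$. We put
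\begin{equation}\label{def}
I_\Delta(\lambda,t)=\lim_{\varepsilon\to0^+}\int_H\int_U\pair{\Pi(uh)v_\varepsilon,v_\varepsilon}\,\psi_t(u)^{-1}\Phi(h)\,du\,dh.
\end{equation}

\subsection{Statement of main results}

\begin{thm}\label{thm1}
Let $\Delta$ be a reductive quadruple in the list. Then $I_\Delta(\lambda)$ converges absolutely, and there is a Haar measure on $H$ such that $I_\Delta(\lambda)=\CL_\Delta(\lambda)$ for all imaginary $\lambda$.
\end{thm}

Let $\hat f$ denote the spherical transform and $d\mu$ the spherical Plancherel measure of $G$.

\begin{thm}\label{thm2}
Let $\Delta$ be a non-reductive quadruple in the list. Then $\CL_\Delta$ grows exponentially on an open cone of imaginary $\lambda$. Moreover $\int|\hat f|^2\CL_\Delta\,d\mu=\infty$ for every nonzero $f\in C_c^\infty(K\backslash G/K)$.
\end{thm}

A relative character that occurs in a Plancherel formula makes this integral finite. So the identity of \cite{MWZ} fails for these quadruples, for every additive character and every Haar measure. The next theorem gives its replacement. Let $\mathfrak m_k$ be the part of $\mathfrak m$ lying in the $Sym^{2k}$-isotypic subspace of $\mathfrak g$, and put
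$$\kappa=\hf\sum_k k\,\dim_\BR\mathfrak m_k^{\vartheta=-1}.$$

\begin{thm}\label{thm3}
Let $\Delta$ be a quadruple in the list with $\iota$ even, and let $r$ be the number of simple factors of $G$ on which $\iota$ is non-trivial. The integrals in \eqref{def} converge absolutely and their limit exists. There is a Haar measure on $HU$ such that, for all imaginary $\lambda$,
$$\lim_{t\to\infty}t^{2\kappa}e^{2rt}I_\Delta(\lambda,t)=\frac{L(1/2,\Pi,\hat\rho)}{L(1,\Pi,\Ad)}.$$
\end{thm}

The proof deduces the formula for $\Delta$ from the one for $\Delta_{red}=(M,H,\rho_H,1)$. It therefore supports the conjecture on Whittaker induction recalled in \cite[Conjecture 2.8]{MWZ}.

\begin{rmk}
The tables of \cite{MWZ} give $\hat\rho$ up to isogeny and outer automorphisms. Our proofs produce its weights, including the action of the center.

We do not prove Theorem \ref{thm3} when $\iota$ is not even, that is, for the Fourier--Jacobi models. We also do not identify the Haar measures, or compare \eqref{def} with other regularizations.
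\end{rmk}

\subsection{Earlier work}
At finite places the basic computations are those of Ichino--Ikeda \cite{II} and Wan--Zhang \cite{WZ}; see also Loh \cite{Loh}. Several archimedean cases of Theorem \ref{thm1} are known in closely related forms. Bernstein and Reznikov \cite{BR} treated the triple product. Stade \cite{St1,St2} evaluated the class one Rankin--Selberg and Bump--Friedberg integrals, and Ditlevsen and Frahm \cite{DF} evaluated the open orbit integral for $\GL_{n+1}(\BR)\times\GL_n(\BR)$. Ishii and Stade \cite{IS} found that some other zeta integrals contain an extra Barnes integral, which agrees with Theorem \ref{thm2}. Over $\BC$, identities like Theorem \ref{thm1} are expected from $S$-duality \cite{GW,Ga}. The model for Theorem \ref{thm3} is the classical limit $t^{1/2}e^tK_\nu(t)\to\sqrt{\pi/2}$, which is independent of $\nu$.

We borrow the following ideas. The open orbit and the rank one functional equations are used as in \cite{Sak,WZ}. Section \ref{typeA} is a form of the castling transform (compare \cite{Lor}, and the ``ugly'' quivers of \cite{GW}). The convexity in Proposition \ref{WH} is that of Kempf and Ness, and the continuation in Lemma \ref{cont} follows Jacquet \cite{Jac}.

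\subsection{Organization of the paper}
Sections 2 and 3 contain the general tools. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6.

\section{The strategy}

\subsection{Notation and convention}
Put $\gamma=[F:\BR]/2$, $|x|_F=|x|^{2\gamma}$ and $\zeta(s)=\Gamma(\gamma s)$. Using $\zeta$ in place of the usual Euler factor changes $\CL_\Delta$ by a constant. A weight $\lambda$ defines a character $\chi_\lambda=|\lambda|_F$. For a multiset $A$ of linear forms in $\lambda$, put $L(s,A)=\prod_{a\in A}\zeta(s+a)$. We write $\Theta$ for the weights of $\hat\rho$, and $\doteq$ for equality up to a positive constant independent of the parameters. With $\CZ_\Delta=L(1,\Pi,\Ad)I_\Delta$, Theorem \ref{thm1} reads
\begin{equation}\label{goal}
\CZ_\Delta\doteq L(\hf,\Theta).
\end{equation}

Our integrals live on $H/K_H$, so we may change the groups by isogenies. We have $|\varphi_\lambda|\le\varphi_{\Re\lambda}$, and Tonelli's theorem at real parameters justifies all changes in the order of integration. For real dominant $\lambda$, the function $\varphi_\lambda$ agrees with $\chi_{\lambda-\rho}$ on the dominant chamber up to logarithmic factors (Harish-Chandra). Convergence at $\lambda=0$ thus amounts to the positivity of a piecewise linear function, and it implies convergence for small $\Re\lambda$.

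\subsection{Theta correspondence}
Put $\rho_k=(\frac{k-1}2,\dots,\frac{1-k}2)$. Consider the following dual pairs, the first acting on $T(std_m^\vee\otimes std_n)$, where $T(V)=V\oplus V^\vee$.
$$\begin{array}{c|c|c|c|c}
G_1&G_2&&s_0&\nu'\\\hline
\GL_m&\GL_n&n\ge m&(n-m+1)/2&(\nu,\rho_{n-m})\\
\Sp_{2m}&\SO_{2n}&n>m&n-m&(\nu,n-m-1,\dots,1,0)\\
\SO_{2m}&\Sp_{2n}&n\ge m&n-m+1&(\nu,n-m,\dots,1)
\end{array}$$

\begin{lem}\label{theta}
If $|\Re\nu_i|<s_0$ for all $i$, then, with absolute convergence,
$$\int_{G_1}\Phi(h,g)\varphi_\nu(h)\,dh\doteq L(s_0,\{\pm\nu_i\})\,\varphi_{\nu'}(g).$$
\end{lem}

\begin{proof}
Let $V$ be the standard module of $G_2$, and realize the Weil representation on $L^2(V^m)$. As $V$ is split, the Gaussian $\phi$ is fixed by the connected maximal compact subgroups, and $\Phi$ is its matrix coefficient. Write a Borel subgroup of $G_1$ as $N_1B_m$, where $B_m\subset\GL_m$ and $N_1$ is the Siegel radical (trivial in the first case). By the Iwasawa decomposition we may integrate over $N_1B_m$ against $\chi_{\nu+\rho}$.

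Let $\Omega\subset V^m$ be the set of linearly independent tuples, with zero Gram matrix in the last two cases. In our ranges, Weil \cite[no.~37, Proposition 6]{Weil} shows that the integral over $N_1$ of a matrix coefficient of Schwartz functions converges to their inner product on $\Omega$, for the Leray measure. The map $x\mapsto xb$ scales this measure by $|\det b|_F^k$, where $k=2s_0+m-1$. Put
$$f_\nu(x)=\int_{B_m}\phi(xb)\chi_{\nu+\rho_m}(b)|\det b|_F^{k/2}\,d_lb.$$
Our integral becomes the pairing of $g\cdot f_\nu$ with $f_{-\nu}$ over the flag variety $\Omega/B_m$. These are spherical sections, with matrix coefficient proportional to $\varphi_{\nu'}$. At an orthonormal $x$ the entries of $b$ separate, and $f_\nu(x)\doteq\prod\zeta(s_0+\nu_i)$.
\end{proof}

Suppose that $G_1$ is a factor of both $G$ and $H$, and that it acts on $\rho_H$ only through such a dual pair. Integrating over $G_1$ gives the relative character of a new quadruple $\Delta'$, in which $G_1$ is removed from $H$ and replaced by $G_2$ in $G$. We call this a \emph{theta step}. Comparing adjoint $L$-factors gives
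\begin{equation}\label{step}
\begin{aligned}
\CZ_\Delta(\nu)&\doteq\CZ_{\Delta'}(\nu')&&\text{for }\GL_m\to\GL_{m+1},\ \Sp_{2m}\to\SO_{2m+2},\ \SO_{2m}\to\Sp_{2m},\\
\CZ_\Delta(\nu)&\doteq L(\hf,\{\pm\nu_i\})\CZ_{\Delta'}(\nu)&&\text{for }\GL_m\to\GL_m.
\end{aligned}
\end{equation}

\subsection{General strategy}
Theta steps reduce the list to a few basic models. For most of them the relative character is $|S|^2$, where $S$ is an integral over an open orbit. We divide $S$ by the expected product of gamma factors and restrict to a complex line. Functional equations show that the quotient is entire, and its asymptotics show that it is constant.

\section{Open orbits on flag varieties}

\subsection{Flag data}
Let $P\subset G$ be a parabolic subgroup such that $PH$ is open and $P\cap H=1$ as algebraic groups. Now $\lambda$ ranges over $X^*(P)\otimes\BC$ and $\rho=\rho_P$. Put
$$f_\lambda(pk)=\chi_{\lambda+\rho}(p),\qquad S_\lambda(g)=\int_Hf_\lambda(hg)\,dh,\qquad S(\lambda)=S_\lambda(1).$$
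The invariant pairing of sections with parameters $\lambda$ and $-\lambda$ is an integral over the open orbit. Hence
\begin{equation}\label{unfold}
\int_H\pair{h\cdot f,f'}\,dh\doteq\int_Hf(h)\,dh\int_Hf'(h)\,dh.
\end{equation}
In particular, the integral over $H$ of the spherical function is $\doteq|S(\lambda)|^2$ for imaginary $\lambda$.

We call $(G,P,H)$ a \emph{flag datum} if $S(0)<\infty$ and there are regular functions $F_j$ on a finite cover of $G$ with the following properties.
\begin{itemize}
\item $F_j(pgh)=\varpi_j(p)^{-1}F_j(g)$ and $F_j(1)=1$.
\item The $\varpi_j$ form a basis of $X^*(P)\otimes\BR$ modulo the characters of $G$ trivial on $H$.
\item The dual basis $\theta_j$ satisfies $\theta_j(\rho)=\frac12$.
\end{itemize}
Then $\prod F_j$ is an $H$-invariant anticanonical section. So it is the determinant of the vector fields of $\mathfrak h$, and it vanishes exactly off $PH$. The function $Y_\lambda(ph)=\chi_{\rho-\lambda}(p)$ equals $\prod|F_j|_F^{\theta_j-1/2}$ times a character of $G$.

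\subsection{Functional equations}
Let $P'\supset P$ be a parabolic subgroup with $\vartheta$-stable Levi factor $M'$. Let $w$ be an element of the Weyl group of $M'$ that normalizes the Levi factor of $P$. For $g\in M'$, put $J(\lambda)=\int_{K\cap P'}Y_\lambda(kg^{-1})\,dk$. This is an integral over the fiber $P\backslash P'$, and by varying $g$ we may use any maximal compact subgroup of $M'$.

\begin{lem}\label{FE}
For imaginary $\lambda$ and $g'\in G$, we have $S_\lambda(g')J(w\lambda)=S_{w\lambda}(g')J(\lambda)$.
\end{lem}

\begin{proof}
Let $R=H\cap P'$ and $u_\lambda(g)=\int_Rf_\lambda(rg)\,d_lr$, so that $S_\lambda(g')=\int_{R\backslash H}u_\lambda(hg')$. The group $R$ has an open free orbit on the fiber. Since $R\backslash H$ is open in $P'\backslash G$, the modulus characters of $R$ and $P'$ agree on $R$. Hence $u_\lambda(g)\doteq J(\lambda)$, and
$$\int_Rf_\lambda(rg_1)f_{-\lambda}(rg_2)\,d_lr\doteq\int_{K\cap P'}f_\lambda(kg_1)f_{-\lambda}(kg_2)\,dk.$$
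Up to a factor independent of $\lambda$, the right side is a value of a spherical function of $M'$. It is therefore $w$-invariant. Replace $g_1$ by $r'g_1$ and integrate over $r'\in R$. This shows that $u_\lambda(g_1)\overline{u_\lambda(g_2)}$ is $w$-invariant. So $u_\lambda$ and $u_{w\lambda}$ are proportional, and the lemma follows.
\end{proof}

We need three fiber integrals. Put $C(x,x')=\zeta(\frac12+x)\zeta(\frac12+x')/\zeta(1+x+x')$.

\begin{lem}\label{fiber}
Let the $x_i$ be imaginary, and put $q=y_1y_1'+y_2y_2'$. Up to positive constants, the following averages over unit vectors have the stated values.
\begin{enumerate}
\item On $\mathbb P^1$, the average of $|y_1|_F^{x_1-1/2}|y_2|_F^{x_2-1/2}$ is $C(x_1,x_2)$.
\item On the quadric $q+y_3y_4=0$, the average of $\prod_{i=1}^4|y_i|_F^{x_i-1/2}$ is
$$\frac{C(x_1,x_2)}{\zeta(1+\nu)\zeta(2+\nu)}\prod_{i=3,4}\zeta(\hf+x_i)\zeta(\hf+x_1+x_2+x_i),\qquad\nu=x_1+\dots+x_4.$$
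\item On the quadric $q+y_3y_3'+y_4y_4'=0$, the average of $|q|_F^{x_0-1/2}\prod_{i=1}^4|y_i|_F^{x_i-1/2}$ is
$$\frac{C(x_1,x_2)C(x_3,x_4)}{\zeta(1+\nu)\zeta(3+\nu)}\prod_{\substack{a=0,\ x_1+x_2\\b=0,\ x_3+x_4}}\zeta(\hf+x_0+a+b),\qquad\nu=2x_0+x_1+\dots+x_4.$$
\end{enumerate}
\end{lem}

\begin{proof}
Integrate against the Gaussian over the affine cone. This multiplies the averages by $\zeta(1+x_1+x_2)$, $\zeta(2+\nu)$ and $\zeta(3+\nu)$ respectively, and (1) follows at once.

For fixed $(y_1,y_2)$, the variable $q$ is Gaussian. Hence the Gaussian integral of $|y_1|_F^{x_1-1/2}|y_2|_F^{x_2-1/2}|q|_F^{z-1/2}$ is $\doteq C(x_1,x_2)\zeta(\frac12+z)\zeta(\frac12+x_1+x_2+z)$. For the form $y_3y_4$ the corresponding integral is $\zeta(x_3+z)\zeta(x_4+z)$. Now apply the Mellin--Parseval formula on $\Re z=-\frac14$, and Barnes' lemma
$$\int\zeta(a+z)\zeta(b+z)\zeta(c-z)\zeta(d-z)\,|dz|\doteq\frac{\zeta(a+c)\zeta(a+d)\zeta(b+c)\zeta(b+d)}{\zeta(a+b+c+d)}.\qedhere$$
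\end{proof}

We say that a set $\Theta=-\Theta$ is \emph{adapted} if $\theta(\rho)\in\frac12+\BZ$ for all $\theta\in\Theta$, and the $\theta_j$ are exactly its elements with $\theta(\rho)=\frac12$. We then put $\Theta^+=\{\theta\in\Theta:\theta(\rho)>0\}$.

\begin{lem}\label{P1}
Let $\alpha$ be a simple root orthogon to the roots of the Levi factor of $P$. Let $\Theta$ be adapted and $s_\alpha$-stable, with $\theta(\alpha)\in\{0,\pm1\}$ for all $\theta\in\Theta$. Then $\alpha^\vee=\theta_i+\theta_j$ for some $i\ne j$, and $\Theta^+\setminus s_\alpha\Theta^+=\{\theta_i,\theta_j\}$. The functions $F_i,F_j$ are linear forms on the fiber $\mathbb P^1$. If $D$ is their determinant in an orthonormal basis, then $D\neq0$ and
$$|D|^{-\gamma\alpha^\vee}\zeta(1+\alpha^\vee)L(\hf,\Theta^+)^{-1}S_\lambda(g)$$
is $s_\alpha$-invariant.
\end{lem}

\begin{proof}
The degrees $\alpha^\vee(\varpi_j)$ of the $F_j$ on the fiber add up to $2$. The two resulting linear factors are independent, since otherwise $J(0)$, and with it $S(0)$, would diverge. So $\alpha^\vee=\theta_i+\theta_j$ with $i\neq j$, and $s_\alpha\theta_i=-\theta_j$. Conversely, if $\theta$ and $\theta'=-s_\alpha\theta$ both lie in $\Theta^+$, then $\theta+\theta'=\alpha^\vee$. Both then have value $\frac12$ at $\rho$, so $\{\theta,\theta'\}=\{\theta_i,\theta_j\}$. For a suitable maximal compact subgroup, $J\doteq|D|^{\gamma\alpha^\vee}C(\theta_i,\theta_j)$, and Lemma \ref{FE} applies.
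\end{proof}

\subsection{From functional equations to an identity}

\begin{prop}\label{WH}
Given a flag datum, let $\Gamma_0=L(\frac12,\Theta^+)/\prod_{j=1}^N\zeta(c_j+\eta_j)$, where $c_j>0$ and all the linear forms are positive at $\rho$. Suppose that
\begin{equation}\label{count}
|\Theta^+|-N=\rk H,\qquad2\textstyle\sum c_j-|\Theta^+|=\dim H-\rk H.
\end{equation}
Suppose also that $E=S/\Gamma_0$ satisfies $E(-\lambda)=e^{l(\lambda)}E(\lambda)$ for imaginary $\lambda$, with $l$ real and affine. Then $|S|\doteq|\Gamma_0|$ for imaginary $\lambda$.
\end{prop}

\begin{proof}
Fix an imaginary $\lambda_0$ and a real $x$ near $\rho$, and write $f_{\lambda_0+zx}=f_{\lambda_0}e^{-z\beta}$ on $H/K_H$. Up to a linear term, $\beta$ is a positive combination of functions $\log\|h^{-1}v_i\|$, where the lines $Fv_i$ have common stabilizer $P$. Such a function is convex along $h\exp(sX)$, strictly so unless $X$ preserves $h^{-1}Fv_i$. As $P\cap H=1$, the Hessian of $\beta$ is positive definite. For $h=pk$ we have $e^{-\beta(h)}=\prod|F_j(k)|_F^{\theta_j(x)}$, so $\beta$ is proper.

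Thus $\beta$ has a unique critical point, a non-degenerate minimum $\beta_0$, and $\|\nabla\beta\|$ is bounded below away from it. By compactness of $K$, the derivatives of $\beta$ are bounded and those of $f_{\lambda_0}$ are $O(f_0)$. The Morse lemma near the minimum, and integration by parts elsewhere, give
$$S(\lambda_0+zx)\sim Ce^{-z\beta_0}z^{-d/2}\qquad(|z|\to\infty,\ \Re z\ge0).$$
Here $C\ne0$ and $d=\dim H/K_H=\gamma(\dim H-\rk H)+\rk H$.

Put $\xi=\sum\eta_j-\sum_{\Theta^+}\theta$. By Stirling's formula, the argument of $E(\pm\lambda_0+iyx)$ is $\gamma\xi(x)y\log|y|+O(y)$. The functional equation forces $\xi(x)=0$ for all $x$ near $\rho$, so $\xi=0$. Stirling's formula and \eqref{count} now give
$$E(\pm\lambda_0+zx)e^{-cz}\to C_\pm\ne0\qquad(|z|\to\infty,\ \Re z\ge0)$$
with $c$ real. Comparing the two on the imaginary axis shows that the linear part of $l$ has value $-2c$ at $x$. The functional equation therefore extends $E(\lambda_0+zx)e^{-cz}$ to a bounded entire function. So $|E|$ is a nonzero constant along every imaginary line with direction near $\rho$, and the proposition follows.
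\end{proof}

\section{The reductive models}

\subsection{The homogeneous models}\label{homog}
Let $\GP_n=(\SO_{n+1}\times\SO_n,\SO_n)$, with $P$ a Borel subgroup. It is classical that the open orbit is free, and $S(0)<\infty$ by \cite[Proposition 1.1]{II}. Interleave the two parameters as $(c_1,\dots,c_n)=(a_1,b_1,a_2,\dots)$, so that $c_k(\rho)=(n-k)/2$. By the branching rule, the weights of the $H$-invariant sections are the integral points of the cone
$$c_1\ge\dots\ge c_{n-1}\ge|c_n|.$$
So we have a flag datum whose $\theta_j$ are $c_k-c_{k+1}$ and $c_{n-1}+c_n$. The set $\Theta=\{\pm a_i\pm b_j\}$ is adapted.

For 22.1, let $A_\bullet$ and $B_\bullet$ be isotropic flags in the symplectic spaces $V_4\oplus V_2$ and $V_4$. Generically, $A_2$ is the graph of an anti-isometry $V_2\to V'\subset V_4$. The stabilizer of $A_\bullet$ is then a Borel subgroup of $\Sp(V')\times\Sp(V'^\perp)$. By the case of $\GP_4$, the open orbit is free for the adjoint form of $G$. At a dominant cocharacter $(x_1,x_2;x_3)$ of $H$ we have $\rho_G-2\rho_H=\max(x_1,x_3)+\max(x_2,x_3)-x_3>0$, which gives convergence. With $\mathrm{pr}$ the projection to $V_2$, the $F_j$ are
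$$\pair{A_1,B_1},\quad\textstyle\bigwedge^2\mathrm{pr}(A_2),\quad\det\pair{A_2,B_2},\quad A_3\wedge B_1\wedge V_2,\quad A_3\wedge B_2\wedge\mathrm{pr}(A_1).$$
The dual basis consists of the forms $\frac12(\pm a_1\pm a_2\pm a_3\pm b_1\pm b_2)$ with signs
$$({+}{-}{-}{+}{-}),\quad({+}{+}{-}{-}{-}),\quad({-}{+}{-}{+}{+}),\quad({-}{+}{+}{+}{-}),\quad({+}{-}{+}{-}{+}).$$
As $\rho=(3,2,1;2,1)$, the set $\Theta$ of weights of $\mathrm{Spin}_7\otimes\mathrm{Spin}_5$ is adapted.

In both cases put $\Gamma_0=L(\frac12,\Theta^+)/\prod_{\alpha>0}\zeta(1+\alpha^\vee)$. We have $N=\dim H$ and $|\Theta^+|=\dim H+\rk H$, so \eqref{count} holds. By Lemma \ref{P1}, $E$ is invariant under the Weyl group up to exponentials. The same holds for $\lambda\mapsto-w_0\lambda$: indeed $\vartheta$ preserves $H$ and $K$, and $\vartheta(P)$ is $H$-conjugate to $P$. Proposition \ref{WH} proves \eqref{goal}.

Section 6 uses two more flag data. For 21.6 take $(\GL_{n+1}\times\GL_n,\GL_n)$ with a Borel subgroup. For 21.5 apply Lemma \ref{theta} to the center of $H$, which gives $\PGL_n$ acting on two full flags and a hyperplane. The branching rule and Pieri's rule show that the weights of the invariant sections again fill an interlacing cone, and that $\Theta=\{\pm(a_i+b_j)\}$ is adapted. Convergence is shown in \S\ref{typeA}. For $\GP_n$, 21.5 and 21.6, interlacing gives
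\begin{equation}\label{cone}
\theta(\varpi)\ge0\quad\text{if $\theta\in\Theta^+$ and $\varpi$ is the weight of an $H$-invariant section.}
\end{equation}

\subsection{The model of type $D_4$}
In 22.3, let $V$ and $S^\pm$ be the three $8$-dimensional representations. The group $\Sp_4$ is paired with $V$, and $\SL_2$ with $S^+$. Denote the parameters of $\SO_8$, $\Sp_4$ and $\SL_2$ by $a$, $\nu$ and $2\sigma$. Lemma \ref{theta} gives
$$I_\Delta\doteq|\zeta(2+\nu_1)\zeta(2+\nu_2)\zeta(3+2\sigma)S(\lambda)|^2.$$
Here $S$ belongs to $H=\mathrm{PGSO}_8$ acting on triples: a full flag, an isotropic line inside an isotropic plane of $V$, and an isotropic line of $S^+$. The integral converges because
$$\rho_H-(1,0,0,0)-\hf(3,3,1,1)=\hf(1,1,1,-1)$$
is a nonzero dominant weight.

Put $n_1,n_2=\frac12(\nu_1\pm\nu_2)$. Let $\mu_1,\dots,\mu_4$ be the forms $\frac12\sum\pm a_i$ with signs $({+}{+}{+}{+})$, $({+}{+}{-}{-})$, $({+}{-}{+}{-})$, $({+}{-}{-}{+})$. The weights of $\hat\rho$ are
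$$\Theta=\{\pm a_i\pm\sigma\}\cup\{\pm\mu_i\pm n_j\}.$$
At $\rho$ we have $a=\mu=(3,2,1,0)$, $(n_1,n_2)=(\frac52,\frac12)$ and $\sigma=\frac32$.

Represent the full flag by highest weight vectors $v,X,\xi^\pm$ in $V,\mathfrak{so}_8,S^\pm$. Represent the partial flag by $v',X'$ and the last line by $y$. The invariants and the dual basis are as follows, where a dot is Clifford multiplication.
$$\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&7\\\hline
F_j&(X,X')&(Xy,X'y)&(\xi^+,y)&(\xi^+,X'y)&(X'v\cdot\xi^-,y)&(v'\cdot\xi^-,y)&(v,v')\\
\theta_j&a_2-\sigma&\sigma-a_3&\mu_1-n_1&n_1-\mu_2&\mu_3-n_2&n_2-\mu_4&n_2+\mu_4
\end{array}$$
Thus $\Theta$ is adapted. We examine two fibers.

First let $y$ vary, with the full flag standard and the partial flag opposite. The stabilizer is the Borel subgroup of a Levi subgroup of type $A_1\times A_1$. The functions $F_3,\dots,F_6$ are the pairings $y_1,\dots,y_4$ of $y$ with the vectors of weights $\mu_1,-\mu_2,\mu_3,-\mu_4$, and $F_2$ is a multiple of $q$. The two root subgroups translate $(y_1',y_2')$ and $(y_3',y_4')$. The adjoint torus acts simply transitively on the nonzero values of $(y_1,\dots,y_4,q)$ modulo scaling of $y$. So the open orbit is free, and Lemma \ref{fiber}(3) applies with $(x_0,\dots,x_4)=(\theta_2,\dots,\theta_6)$. Up to an exponential and factors independent of $\sigma$,
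$$J=\frac{L(\frac12,\{\sigma\pm a_3,\sigma\pm a_4\})}{\zeta(1+2\sigma)\zeta(3+2\sigma)}.$$

Next let $X'=v'\wedge w$ vary. Take the full flag standard, $v'=e_{-1}$, and $y$ the sum of vectors of weights $-\mu_1$ and $\mu_4$. Then $F_3,F_6,F_7$ are nonzero constants. Comparing weights shows that $F_1,F_2,F_4,F_5$ are multiples of the coefficients of $e_{-2},e_3,e_{-4},e_4$ in $w$. So Lemma \ref{fiber}(2) applies. Up to an exponential and factors independent of $\nu$,
$$J=\frac{L(\frac12,\{n_1-\mu_2,\ n_1-\mu_3,\ \mu_2-n_2,\ \mu_3-n_2\})}{\zeta(1+\nu_2)\zeta(2+\nu_2)}.$$

The two numerators consist of exactly those elements of $\Theta^+$ that leave $\Theta^+$ under $\sigma\mapsto-\sigma$ and $\nu_2\mapsto-\nu_2$. Let $\Gamma_0$ be $L(\frac12,\Theta^+)$ divided by
$$\zeta(1+2\sigma)\zeta(3+2\sigma)\prod_{i<j,\,\pm}\zeta(1+a_i\pm a_j)\prod_\pm\zeta(1+\nu_1\pm\nu_2)\prod_i\zeta(1+\nu_i)\zeta(2+\nu_i).$$
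Up to exponentials, $S/\Gamma_0$ is invariant under these two reflections by Lemma \ref{FE}, and under $W(D_4)$ and $\nu_1\leftrightarrow\nu_2$ by Lemma \ref{P1}. The group they generate contains $-1$. Since $|\Theta^+|=24$, $N=20$ and $\sum c_j=24$, Proposition \ref{WH} proves \eqref{goal}.

\subsection{The models of type $A$}\label{typeA}
Consider a finite tree and its Kac--Moody root system, with simple roots $\alpha_i$ and $(\alpha_i,\alpha_i)=2$. Let $d=(d_i)$ be a positive real root of height $|d|$. Write $\theta(u)=\sum\theta_iu_i$, and let $u$ be imaginary with $d(u)=0$. Put
$$\CZ(d,u)=\int_{(\prod\GL_{d_i})/\GL_1}\ \prod_{\text{edges }ij}\Phi(g_i,g_j)\prod_i|\det g_i|_F^{u_i}\,dg.$$
Let $\Theta(d)$ be the set of positive real roots $\theta$ such that $d-\theta$ is also a positive real root. Equivalently, $\theta\le d$ and $(\theta,d)=1$.

\begin{prop}\label{quiver}
We have $|\Theta(d)|\le2|d|-2$. If equality holds, then $\CZ(d,u)$ converges absolutely and $\CZ(d,u)\doteq L(\frac12,\Theta(d))$.
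\end{prop}

\begin{proof}
Induct on $|d|$. If $d$ is not simple, choose $i$ with $c=(d,\alpha_i)>0$. The reflection $s_i$ maps $\Theta(d)\setminus\{\alpha_i,d-\alpha_i\}$ bijectively onto $\Theta(d-c\alpha_i)$. This gives the inequality, and equality for $d$ forces $c=1$ and equality for $d-\alpha_i$.

In that case the neighbours of $i$ have total dimension $2k-1$, where $k=d_i$. View their product as an element $g\in\GL_{2k-1}$. By Lemma \ref{theta} with $\nu=u_i+\rho_k$, the integral over $g_i$ is a constant times
$$\varphi_{(u_i+\rho_k,\rho_{k-1})}(g)\prod_{j=0}^{k-1}\zeta(j+\hf+u_i)\zeta(j+\hf-u_i).$$
The integral over $\GL_{k-1}$ with exponent $-u_i$, multiplied by $|\det g|_F^{u_i}$, is the same expression without the term $j=0$. Hence $\CZ(d,u)\doteq L(\frac12,\{\pm u_i\})\CZ(s_id,s_iu)$.
\end{proof}

Iterating \eqref{step} gives, with $g_n=g$,
$$L(1,\Ad)\varphi_a(g)\doteq|\det g|_F^{a_n}\int\prod_{k=1}^{n-1}\Phi(g_k,g_{k+1})|\det g_k|_F^{a_k-a_{k+1}}\,dg_k.$$
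So a factor $\GL_n$ of $G$ becomes a chain $1,2,\dots,n-1$, joined to each diagonal block of $g$. Lemma \ref{theta} for $\SL_2\to\SO_6$ and for $\GL_2\to\GL_4$ also gives
$$L(1,\{\pm s\})\int_{\SL_2}\Phi(h,\wedge^2g)\varphi_s(h)\,dh\doteq|\det g|_F^{-s/2}\int_{\GL_2}\Phi(h,g)|\det h|_F^s\,dh.$$
So the summand $\wedge^2\otimes std_{\GL_2}$ in 22.4 and 22.5 becomes a vertex of dimension $2$.

In this way $\CZ_\Delta\doteq\CZ(d,u)$ for the models below. Each tree consists of a chain, listed first, and two arms attached to its last vertex. The last column lists elements of $\Theta(d)$.
$$\begin{array}{c|c|c}
21.5&(1,\dots,n;\ n-1,\dots,1;\ 1)&(\dots0,1;\,0\dots;\,0)\\
21.6&(1,\dots,n;\ n,\dots,1;\ 1)&(\dots0;\,1,0\dots;\,0)\\
21.15&(1,2,3;\ 2,1;\ 2)&(\dots0;\,0,0;\,1),\ (\dots0,1;\,1,0;\,1)\\
22.4&(1,\dots,5;\ 4,2;\ 2)&(\dots0;\,1,0;\,0),\ (\dots0,1,2;\,2,1;\,1)\\
22.5&(1,\dots,4;\ 2,1;\ 2)&(\dots0,1;\,0,0;\,0),\ (\dots0,1,2;\,1,0;\,1)\\
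22.6&(1,\dots,2m-1;\ m,1;\ m)&(\dots0;\,0,0;\,1),\ (\dots0,1;\,1,0;\,1)\\
22.7&(1,\dots,2m;\ m+1,1;\ m)&(\dots0;\,1,0;\,0),\ (\dots0,1;\,1,0;\,1)
\end{array}$$
The three sporadic vectors $d$ have norm $2$ in $E_6$, $E_8$ and $E_7$, so they are roots. In the other rows, reflect $d$ in a root equal to $1$ along the chain and part or all of one arm. This gives the previous member of the series 21.5, 21.6 or 22.6--22.7, so $d$ is a real root by induction.

The Weyl group of $G$ acts by reflections that fix $d$, and $(d-\theta)(u)=-\theta(u)$. The listed roots give the following weights, in order: $std\otimes std$ for 21.5 and 21.6; $std_4$ and $\wedge^2\otimes std_2$ for 21.15; $std_6\otimes std_2^\vee$ and $\wedge^3\otimes\det_2^{-1}$ for 22.4; $std_4\otimes std_2$ and $\wedge^2\otimes std_2'$ for 22.5; and $std$ and $\wedge^2$ for 22.6 and 22.7. Hence $\Theta(d)$ contains all the weights of $\hat\rho$. In every row $\dim\hat\rho=2|d|-2$, so Proposition \ref{quiver} proves \eqref{goal}.

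\subsection{Proof of Theorem \ref{thm1}}\label{rest}
Model 22.8 is 22.7 with $m=1$, and 21.26 is 21.20 with $n=2$. Each remaining model is reduced by one theta step.
$$\begin{array}{c|c|c||c|c|c}
\Delta&\text{step}&\Delta'&\Delta&\text{step}&\Delta'\\\hline
21.3,\ 4&\Sp_6\to\SO_8&\GP_7,\ \GP_8&21.18&\GL_n\to\GL_n&21.5\\
21.7&\GL_1\to\GL_2&\GP_4&21.19,\ 20&\GL_n\to\GL_n&21.6\\
21.8,\ 11&\GL_3\to\GL_4&\GP_5,\ \GP_6&21.21&\GL_{n-2}\to\GL_{n-1}&21.6\\
21.9,\ 10&\Sp_4\to\SO_6&21.5,\ 6&21.22&\SL_2\to\SO_4&\GP_3\times\GP_3\\
21.12&\Sp_{2m}\to\SO_{2m+2}&\GP_{2m+1}&21.23,\ 25&\GL_1\to\GL_2&21.22,\ 23\\
21.13&\Sp_{2m-2}\to\SO_{2m}&\GP_{2m}&21.24&\GL_2\to\GL_2&\GP_3\\
21.14&\SO_4\to\Sp_4&\GP_5&22.2&\SO_4\to\Sp_4&22.1\\
21.16,\ 17&\GL_4\to\GL_4&\GP_5,\ \GP_6&22.9&\GL_1\to\GL_2&21.7
\end{array}$$
In 21.3 and 21.4 we also use triality. In each case the weights of $\hat\rho$ are those for $\Delta'$ evaluated at $\nu'$, together with $\pm\nu_i$ for a step $\GL_m\to\GL_m$. So \eqref{goal} follows from \eqref{step}.

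The first gluing of \cite[\S9]{MWZ} replaces two factors of type $A_1$ by one, which acts through a triple tensor product. The step $\SL_2\to\SO_4$ undoes it and sets the two parameters equal. The second gluing adds $T(std\otimes std)$ for $\GL_2\times\GL_2$. The step $\GL_2\to\GL_2$ undoes it and contributes $T(std)$ to $\hat\rho$. So both gluings preserve \eqref{goal}.\qed

\section{The non-reductive models: failure of the identity}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Stirling's formula,
$$\log\CL_\Delta(iy)=\frac{\pi\gamma}2\Bigl(\sum_\alpha|\alpha^\vee(y)|-\sum_{\theta\in\Theta}|\theta(y)|\Bigr)+O(\log(2+\|y\|)).$$
We look for $y$ that makes the bracket positive. Let $\hat G_\iota$ be dual to a simple factor on which $\iota$ is non-trivial, with dual Coxeter number $h^\vee$. Gluing does not change the non-trivial part of $\hat\rho|_{\hat G_\iota}$, so it suffices to treat Tables 23--26.

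Take for $y$ the coroot of a long root of $\hat G_\iota$. The first sum is $4h^\vee-4$. The second is at most twice the Dynkin index of $\hat\rho|_{\hat G_\iota}$. The relevant indices are:
\begin{itemize}
\item $1$ for $std$ of $\SL_n$ and $\Sp_{2n}$, $n-2$ for $\wedge^2$ of $\SL_n$, and $6$ for $\wedge^3$ of $\SL_6$;
\item $2$ for $std$ of $\SO_n$, and a quarter of the dimension for a spin or half-spin representation;
\item $6$ and $12$ for $std$ of $E_6$ and $E_7$.
\end{itemize}
In every entry except 25.3 and 26.7, they add up to at most $2h^\vee-4$. For 25.3, where $\hat G_\iota=\SO_{2k+1}$ and $k>m$, take $y=e_1$: the sums are $4k-2$ and $4m$. For 26.7 take $y=e_1+e_2$: the sums are $20$ and $16$. This proves the first assertion.

Suppose that $\int|\hat f|^2\CL_\Delta\,d\mu<\infty$ with $f\ne0$. For a generic $y$ in the cone, $g(s)=\hat f(isy)$ is not identically zero, and $\int_1^\infty|g|^2e^{cs}ds<\infty$ for some $c>0$. Jensen's inequality gives
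$$\int_1^\infty(2\log|g(s)|+cs)\,\frac{ds}{s^2}<\infty.$$
But $g$ is entire of exponential type and bounded on $\BR$, so $\int_1^\infty\bigl|\log|g|\bigr|s^{-2}ds$ is finite by the Paley--Wiener theorem. This is a contradiction.
\end{proof}

\section{The non-reductive models: the limit formula}

\subsection{The basic models}
For $\varepsilon>0$, the integral in \eqref{def} equals
$$\int_H\pair{\sigma(h)w_\varepsilon,w_\varepsilon}\Phi(h)\,dh,\qquad w_\varepsilon=\int_Uv_\varepsilon(u)\psi_t(u)^{-1}du.$$
It is majorized by the case $\lambda=0$, $t=0$, where $w_\varepsilon$ is spherical. So it converges absolutely, by Theorem \ref{thm1} for $\Delta_{red}$. Theta steps and gluing can therefore be carried out as before.

In the following table, the third column gives the non-trivial $H$-summands of $\mathfrak m_k$ for $k\ge1$. The fourth gives $d=\sum_kk\dim\mathfrak m_k^{\vartheta=1}$ for the split real form. An adjoint summand contributes its number of positive roots to $\dim\mathfrak m_k^{\vartheta=1}$. The standard representation of $\SO_j$ contributes $\lfloor j/2\rfloor$, and $T(std_{\GL_n})$ contributes $n$.
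$$\begin{array}{c|c|c|c|c}
\Delta&\Delta_{red}&k:\ \mathfrak m_k&d&|\Theta|-|\Theta_{red}|\\\hline
\SO_{j+2l+1}\times\SO_j&\GP_j&l:std&l\lfloor j/2\rfloor&4l\lfloor j/2\rfloor\\
\GL_{n+2l+1}\times\GL_n&21.6&l:T(std)&ln&4ln\\
24.1\ (\mathrm{GSp}_6\times\GL_2)&\GP_3&2:\mathfrak{sl}_2&2&16-8\\
24.2\ (\mathrm{GSp}_8\times\GL_2)&\GP_4&1:std,\ \ 2:\mathfrak{sl}_2&4&32-16\\
24.3,\ 4\ (\mathrm{GSp}_{10},\mathrm{GSO}_{12})&\GP_3&2,4:\mathfrak{sl}_2&6&32-8\\
24.5\ (\GL_6)&\GP_3&1,2:\mathfrak{sl}_2&3&20-8\\
24.6\ (E_7)&\GP_3&4,8:\mathfrak{sl}_2&12&56-8\\
24.7\ (\GL_{2n})&21.5&1:\mathfrak{sl}_n&\binom n2&2n^2-2n\\
24.12\ (E_6)&21.5&3:\mathfrak{sl}_3&9&54-18\\
26.1\ (\mathrm{GSp}_{12})&\GP_5&1:std,\ \ 2:\mathfrak{so}_5&10&64-24
\end{array}$$
The other even models reduce to these by theta steps, as in \S\ref{rest}. Table 23, 24.9 and 24.13 reduce to the first row. The even members of 25.1, 25.2, 25.4, 25.5 and 26.13 reduce to the second (in 26.13 we read $H=\GL_2\times\GL_1$, as in its $\Delta_{red}$). Models 24.10 and 24.11 reduce to 24.1 and 24.2.

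From now on $\Delta$ is in the table, so $\iota$ lies in one simple factor $G_\iota$, with Weyl group $W$. Define the weight $\hb$ by $\chi_{\hb}=\chi$. By inspection (compare \cite[Theorem 1.12]{MWZ}):
\begin{enumerate}
\item[(a)] $\Theta=W\Theta_{red}$ consists of minuscule coweights, and $\Theta_{red}=\{\theta\in\Theta:\theta(\hb)=0\}$;
\item[(b)] the simple roots outside $M$ all have the same length;
\item[(c)] $|\Theta|-|\Theta_{red}|=4d$.
\end{enumerate}

Let $(M,P_M,H)$ be the flag datum of $\Delta_{red}$ from \S\ref{homog}, and let $S_\lambda$ be its function on $M$. For 24.7 and 24.12 this adds a factor $\PGL_n$ to both $M$ and $G$. Put $P=P_MU^+$, $a_t=\exp(-\frac12\bh\log t)$, and
$$\CW_\lambda(m)=\chi_{\rho_{U^+}}(m)\int_U\int_Hf_\lambda(hum)\psi_1(u)^{-1}\,dh\,du,\qquad
\Gamma_U=\frac{\prod_{\theta(\hb)>0}\zeta(\frac12+\theta)}{\prod_{\alpha(\bh)>0}\zeta(1+\alpha^\vee)}.$$
Lemma \ref{cont} will continue $\CW_\lambda$ to the imaginary axis. By \eqref{unfold}, the limit \eqref{def} then exists, and
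$$I_\Delta(\lambda,t)/I_{\Delta_{red}}(\lambda)\doteq|\CW_\lambda(a_t)/S(\lambda)|^2.$$
So Theorem \ref{thm3} follows from Theorem \ref{thm1} and the next proposition.

\begin{prop}\label{limit}
For imaginary $\lambda$, $\ \lim_{t\to\infty}t^\kappa e^t|\CW_\lambda(a_t)|\doteq|S(\lambda)\Gamma_U(\lambda)|$.
\end{prop}

Write $M/K_M=\BR\times Y$, with coordinates $s=\log t$ and $y\in Y=\ker(\chi)/K_M$. Normalize the metric by $\|\bh/2\|=1$. Fix the weight function $\varrho(y)=\exp(C\sqrt{1+\mathrm{dist}(1,y)^2})$. For $C$ large and $\Re\lambda$ small, $S_\lambda$ and $\nabla S_\lambda$ are $O(\varrho)$ on $Y$. So are the gradient and Laplacian of $\varrho$.

\subsection{Functional equations}
Put $\Theta^+=\Theta^+_{red}\cup\{\theta:\theta(\hb)>0\}$ and
$$\Gamma_0=L(\hf,\Theta^+)\Big/\prod_{\alpha>0}\zeta(1+\alpha^\vee),$$
where $\alpha$ runs over the roots of $G_\iota$. Let $\mathcal O$ be a small $W$-stable ball of real weights.

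\begin{lem}\label{cont}
The function $\CW_\lambda(m)$ continues holomorphically to $\Re\lambda\in\mathcal O$. There is a real linear form $l_0$ such that $\CW_\lambda(m)/(e^{l_0}\Gamma_0)(\lambda)$ is $W$-invariant for all $m$.
\end{lem}

\begin{proof}
By the Gindikin--Karpelevich formula, the integral converges absolutely if $\mu=\Re\lambda$ lies in $\mathcal O+\BR_{\ge0}\hb$ and is positive on the coroots of $U^+$. There
\begin{equation}\label{triv}
|\CW_\lambda(m)|\le c(\mu)S_\mu(m),\qquad c(x\hb)=O((1+1/x)^N).
\end{equation}
For a simple root $\alpha$ of $M$, the functional equation of Lemma \ref{P1} passes through the integral over $U$. We put $l_0(\alpha)=\log|D|_F$.

Let $\alpha$ be a simple root outside $M$. Write $\psi_1(\exp yX_{-\alpha})=e^{2i\Re(x_\alpha y)}$, with $X_{-\alpha}$ normalized by $K$. The function $m\mapsto(\be,\Ad(m^{-1})X_{-\alpha})$ is an $H$-invariant section of weight $-\alpha$. It is nonzero, because the $M$-orbit of $\be$ is open in its eigenspace. Hence $x_\alpha\ne0$, and $\theta(\alpha)\le0$ on $\Theta^+_{red}$ by \eqref{cone}.

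It follows that $s_\alpha\Theta^+=\Theta^+$. Otherwise $\alpha^\vee=\theta+\theta'$ with $\theta,\theta'\in\Theta^+$ and $\theta(\alpha)=\theta'(\alpha)=1$. By (a) and (b), $\theta(\hb)$ and $\theta'(\hb)$ are integer multiples of $\alpha^\vee(\hb)$. So one of $\theta,\theta'$ lies in $\Theta^+_{red}$, a contradiction.

Now integrate first over $U_{-\alpha}\subset HU$. This gives a Whittaker function of $\SL_2$. It is $|x_\alpha|^{\gamma\alpha^\vee}/\zeta(1+\alpha^\vee)$ times an entire $s_\alpha$-invariant function of $\lambda$, in which the Bessel function $K_{\gamma\alpha^\vee}$ occurs. We have $|K_\nu(x)|\le Cx^{-\nu'}$ for $\nu'>|\Re\nu|$. So, near a point of the dominant chamber that lies only on the wall of $\alpha$, the remaining integral is majorized by \eqref{triv} at a nearby $\mu$. This continues $\CW_\lambda$ across the wall, with the required invariance if $l_0(\alpha)=\log|x_\alpha|_F$.

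The quotient thus extends $W$-invariantly to the tube over $\mathcal O$ with the pairwise intersections of walls removed. By Bochner's tube theorem, it extends to the tube over $\mathcal O$.
\end{proof}

\subsection{The exponential factor}
Put $\mathrm{st}(x)=x\log|x|-x$. For real $\lambda$, the main term of $\log(e^{l_0}\Gamma_0)$ in Stirling's formula is
$$R(\lambda)=l_0(\lambda)+\sum_{\theta\in\Theta^+}\mathrm{st}(\gamma\theta(\lambda))-\sum_{\alpha>0}\mathrm{st}(\gamma\alpha^\vee(\lambda)).$$

\begin{lem}\label{rate}
For $z>0$, we have $R(z\hb)=z-z\log2z$.
\end{lem}

\begin{proof}
Define $\Psi_\lambda(phu)=-\log\chi_\lambda(p)-\Re(\be,\log u)$ on $PHU$. View $d\log\chi_\lambda$ as a real linear form on $\mathfrak g$ that vanishes on the root spaces. Call $g\in PHU$ \emph{critical for $\lambda$} if $d\log\chi_\lambda\circ\Ad(g)$ vanishes on $\mathfrak h$ and equals $\Re(\be,\cdot)$ on $\mathfrak u$. Let $N$ be the unipotent radical of $P$. Since $\mathfrak g=\mathfrak p\oplus\mathfrak h\oplus\mathfrak u$, a generic $\lambda$ has a unique critical element in $N$.

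We claim that, for generic $\lambda$, critical $g$, and $w\in W$ represented in $K$, the element $wg$ is critical for $w\lambda$ and
\begin{equation}\label{crit}
\Psi_{w\lambda}(wg)-\Psi_\lambda(g)=R(w\lambda)-R(\lambda).
\end{equation}
It suffices to take $w=s_\alpha$. Translating by the Levi factor of $P$ on the left and by $HU$ on the right, we may take $g\in N$. The computation then takes place in the $\SL_2$ of $\alpha$. Put $a=\gamma\alpha^\vee(\lambda)$, and define $x$ by $d\Psi_\lambda(yX_{-\alpha})=-2\Re(xy)$ at the identity. Then $g=\left(\begin{smallmatrix}1&x/a\\0&1\end{smallmatrix}\right)$, and $wg$ has bottom row $(1,x/a)$.

If $\alpha$ is outside $M$, then $x=x_\alpha$ and
\begin{equation}\label{sl2}
wg=\begin{pmatrix}a/x&-1\\0&x/a\end{pmatrix}\begin{pmatrix}1&0\\a/x&1\end{pmatrix},\qquad\Psi_{w\lambda}(wg)=2a\log|a/x|-2a.
\end{equation}
This agrees with the right side of \eqref{crit}.

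If $\alpha$ is in $M$, write the forms $F_i,F_j$ of Lemma \ref{P1} as $c_ip+q$ and $c_jp+q$ in the bottom row $(p,q)$. Put $b_i=\gamma\theta_i(\lambda)$ and $b_j=\gamma\theta_j(\lambda)$. Then $a=b_i+b_j$, $x=-b_ic_i-b_jc_j$ and $|D|=|c_i-c_j|$. So $|F_i(wg)|=|Db_j/a|$ and $|F_j(wg)|=|Db_i/a|$. Both sides of \eqref{crit} equal $-2b_j\log|Db_j/a|-2b_i\log|Db_i/a|$. This proves the claim.

Choose $w$ with $w\bh=-\bh$, and let $\lambda=z\hb+\varepsilon\mu$ with $\mu$ generic. The critical element of $N$ is $g_\varepsilon=n_Mn_\varepsilon$, where $n_M\in N\cap M$ depends only on $\mu$ and $n_\varepsilon\in U^+$. Since $\operatorname{ad}\bh$ is invertible on $\mathfrak u^+$, we have $n_\varepsilon\to\exp(\be/2z)$ as $\varepsilon\to0$. The element $w$ differs from the Weyl element of $\iota(\SL_2)$ by an element of $K_M$.

The function $\Psi_{-z\hb}$ extends continuously to $U^+MU$, and it is left invariant under $\ker\chi\subset M$. The difference $\Psi_{w\lambda}(wg_\varepsilon)-\Psi_{-z\hb}(wg_\varepsilon)$ is $O(\varepsilon\log\varepsilon)$, because $g_\varepsilon$ is rational in $\varepsilon$. So the limit of the left side of \eqref{crit} is computed in $\iota(\SL_2)$, by \eqref{sl2} with $a=z$ and $x=\frac12$. The right side tends to $-2R(z\hb)$.
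\end{proof}

\subsection{A maximum principle}
Write $\lambda=\lambda_0+z\hb$ with $\lambda_0(\bh)=0$, and let $E_0$ be the eigenvalue of the Laplacian $\Delta_Y$ on $S_{\lambda_0}$. Expressing the Laplacian of $G/K$ in the coordinates $U\times M/K_M$ gives
\begin{equation}\label{pde}
\CD\CW_\lambda=(z^2+E_0)\CW_\lambda,\qquad\CD=\partial_s^2+\Delta_Y-t^2v(y),\qquad v(y)=\frac{\|\Ad(y^{-1})\be\|^2}{\|\be\|^2}.
\end{equation}

Let $Z$ be the centralizer of $\iota$, and $\mathcal N$ the normal space of $Z/K_Z$ in $Y$. Then $Y=Z\times_{K_Z}\mathcal N$, so $K_Z$-invariant functions of $X\in\mathcal N$ are functions on $Y$. Let $\mathsf k$ be the operator on $\mathcal N$ equal to $k$ on $\mathcal N\cap\mathfrak m_k$. Then $\mathsf k\ge1$ and $2\kappa=1+\tr\mathsf k$. The function $v$ is $Z$-invariant and convex along geodesics. Since $\|[\be,X]\|^2=k(k+1)\|X\|^2$ on $\mathfrak m_k$ and $\|\be\|^2=2$,
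$$v=1+\pair{QX,X}+O(\|X\|^3),\qquad Q=\mathsf k^2+\mathsf k,\qquad v-1\ge c\min(\|X\|^2,1).$$

Fix $\tau>0$ and a positive definite $K_Z$-invariant operator $p_0$ on $\mathcal N$. For real $z\ge1$ and $t\ge\tau z$, put $b=\sqrt{t^2+z^2}$. Define an operator $p$ and a scalar $A_z$ by
$$b(p+\partial_sp)=t(Q-p^2),\qquad\partial_s\log A_z=-b-\frac{\partial_sb+t\tr p}{2b},$$
with $p=p_0$ and $A_z=1$ at $t=\tau z$. The operator $p$ depends only on $t/z$, and it stays positive definite. The difference $p'=p-\mathsf k$ satisfies
$$b(p'+\partial_sp')=-t(pp'+p'\mathsf k)+(t-b)\mathsf k,$$
so $p'=O(z/t)$. Integrating, we find
\begin{equation}\label{Az}
\lim_{t\to\infty}t^\kappa e^tA_z(t)\doteq z^\kappa e^{c_\tau z},\qquad c_\tau=\sqrt{1+\tau^2}+\log w_\tau,\qquad w_\tau=\frac{\sqrt{1+\tau^2}-1}\tau.
\end{equation}

Let $g_z$ be $A_ze^{-t\pair{pX,X}/2}$, multiplied by a fixed radial cutoff equal to $1$ near $X=0$. On $Z$-invariant functions, $\Delta_Y$ is the flat Laplacian of $\mathcal N$ up to terms $O(\|X\|)\partial^2+O(1)\partial$. The equations for $p$ and $A_z$ cancel the terms of orders $t^2$ and $t$ in the variable $\sqrt t\,X$. So, uniformly in $z$,
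\begin{equation}\label{quasi}
|(\CD-z^2)g_z|+\|\nabla_Yg_z\|\le Ct^{1/2}A_z.
\end{equation}

\begin{lem}\label{max}
There is a constant $C$ with the following property. Let $z\ge1$, $t_0\ge\max(\tau z,C)$ and $|E|\le t_0^{1/2}$. Let $f=O(t\varrho)$ be a smooth function on $t\ge t_0$. Suppose that $|f|\le\varepsilon A_z\varrho$ at $t=t_0$, and that
$$|(\CD-z^2-E)f|\le\varepsilon t_0^{1/4}t^{3/4}A_z\varrho.$$
Then $|f|\le C\varepsilon A_z\varrho$ for all $t\ge t_0$.
\end{lem}

\begin{proof}
Put $\bar g=(2t_0^{-1/4}-t^{-1/4})g_z+\eta t^{-1/4}A_z$. By \eqref{quasi},
$$(\CD-z^2)\bar g\le-\hf t^{3/4}g_z+\eta t^{3/4}A_z\bigl(C_1-t(v-1)\bigr)+O(t^{1/2}A_z).$$
On the set where $t(v-1)\le2C_1$, we have $g_z\ge c_1A_z$. Take $\eta=c_1/4C_1$. Then the first two terms add up to at most $-ct^{3/4}A_z$ everywhere. The weight $\varrho$ and the constant $E$ add only $O(t^{1/2}A_z\varrho)$. So for large $t_0$,
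$$(\CD-z^2+|E|)(\varrho\bar g)\le-\hf ct^{3/4}A_z\varrho.$$
The function $t^2\varrho^2$ is also a supersolution of this operator. For $C_2$ large and any $\varepsilon'>0$, consider
$$|f|-C_2\varepsilon t_0^{1/4}\varrho\bar g-\varepsilon't^2\varrho^2.$$
It is negative at $t=t_0$ and at infinity. It is a subsolution wherever $f\ne0$, and the potential $t^2v+z^2-|E|$ is positive. So it has no positive maximum. Now let $\varepsilon'\to0$.
\end{proof}

We draw two consequences. First, apply the lemma with $z=1$ to \eqref{pde} and \eqref{triv}. It shows that the functions
$$\mathcal E_t(\lambda)=t^\kappa e^t\,\CW_\lambda(a_t)/(e^{l_0}\Gamma_0)(\lambda),\qquad t\ge1,$$
are locally uniformly bounded wherever \eqref{triv} was used in Lemma \ref{cont}. Bochner's extension is continuous for locally uniform convergence. So the $\mathcal E_t$ form a normal family near the tube over $\mathcal O\cup\BR_{>0}\hb$.

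Second, fix an imaginary $\lambda_0$, let $\Re z>0$, and put $t_1^2=|z^2+E_0|+C$. The function $\phi(t)=\int_{t_1}^t\sqrt{x^2-t_1^2}\,dx/x$ is convex in $s$, and $\phi(t)\ge t-\pi t_1/2$. Since $v\ge1$, for $C$ large $\varrho e^{-\phi}$ is a supersolution of $\CD+|z^2+E_0|$ on $t>t_1$. The same maximum principle and \eqref{triv} give $|\CW_\lambda|\le C(1+1/\Re z)^N\varrho e^{-\phi}$ there. We feed this into Lemma \ref{max}, with $1$ in place of $z$ and $t_0=C(1+|z|)^4$, and obtain
\begin{equation}\label{type}
\limsup_{t\to\infty}t^\kappa e^t|\CW_{\lambda_0+z\hb}(a_t)|\le C(1+|z|)^N(1+1/\Re z)^Ne^{\pi|z|/2}.
\end{equation}

\subsection{Large real parameters}

\begin{lem}\label{saddle}
For small $\tau$ there are $p_0$ as above and $C_0\ne0$ with the following property. For each imaginary $\lambda_0$ with $\lambda_0(\bh)=0$, as $z\to+\infty$ and uniformly in $y\in Y$,
$$\CW_{\lambda_0+z\hb}(a_{\tau z}y)=C_0\,z^{-\gamma\dim U}(\tau z)^{-z}e^{-z\phi_\tau}\Bigl(S_{\lambda_0}(y)e^{-\tau z\pair{p_0X,X}/2}+o(\varrho(y))\Bigr),$$
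where $\phi_\tau=\log(2w_\tau/\tau)+\sqrt{1+\tau^2}-1$.
\end{lem}

\begin{proof}
Put $\beta=-\log\chi$ on $U$, and $\xi_y=\Re(\Ad(y^{-1})\be,\cdot)$. We identify $U$ with $\mathfrak u$, normed so that $\bff$ has length $1$. Then $\xi_y$ has norm $\sqrt{v(y)}$. Conjugating $u$ gives
$$\CW_{\lambda_0+z\hb}(a_{\tau z}y)=(\tau z)^{-z}\int_{\mathfrak u}e^{-z(\beta(u)+i\tau\xi_y(u))}\Bigl(\chi_{-\rho_{U^+}}(y)\int_Hf_{\lambda_0}(hyu)\,dh\Bigr)du.$$
By compactness of $K$, the amplitude extends holomorphically to a fixed complex ball, where it is $O(\varrho(y))$. The function $\beta$ is a positive multiple of $\log\|u^{-1}v_0\|$ for a unit highest weight vector $v_0$. It is proper and positive away from $0$, and its quadratic part is $j\|u\|^2$ on the eigenspace $-2j$ of $\operatorname{ad}\bh$. By \eqref{triv}, the complement of a small fixed ball contributes $O(e^{-cz}\varrho)$, with $c$ independent of $\tau$.

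Suppose that $v(y)\ge4$. Inside the ball, shift the contour by $-i\tau/2$ times the unit vector dual to $\xi_y$. For small $\tau$, this bounds the integral by $Ce^{-z\tau^2/2}\varrho$. This is negligible, since $\phi_\tau=\tau^2/4+O(\tau^3)$.

Suppose that $v(y)\le4$. For small $\tau$, the saddle point method applies uniformly at the complex critical point near $0$. The critical value is a $Z$-invariant function
$$\phi(y)=\tau^2v(y)/4+O(\tau^3),$$
and the error estimate holds also for its derivatives. It is real, because conjugation by $\iota(\mathrm{diag}(i,-i))$ preserves $\beta$ and changes the sign of $\xi_y$.

The gradient of $\log\chi$ on $G/K$ is tangent to the orbit of $\iota(\SL_2)$ through the origin. So at $X=0$ the critical point lies on the line of $\bff$, where $\beta(x\bff)=\log(1+x^2)$ for real $x$. It is $x=-iw_\tau$, with critical value $\phi_\tau$. Since $([X,\be],\bff)=0$ for $X\in\mathcal N$, the function $\phi$ is stationary at $X=0$. Hence $\phi-\phi_\tau\ge c\|X\|^2$, and we let $\tau p_0$ be the Hessian of $\phi$ at $0$.

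Finally, the $M$-component of $\exp(x\bff)$ lies in $\exp(\BR\bh)$, and $\lambda_0(\bh)=0$. So the amplitude at the critical point is a nonzero constant, independent of $\lambda_0$, times $S_{\lambda_0}(y)+O(\|X\|\varrho)$. The lemma follows.
\end{proof}

Divide $\CW_{\lambda_0+z\hb}$ by the factor in front of the parenthesis, and subtract $S_{\lambda_0}g_z$. By Lemma \ref{saddle} and \eqref{quasi}, Lemma \ref{max} applies to the difference, with $t_0=\tau z$ and with $\varepsilon\to0$ as $z\to\infty$. We have $c_\tau-\phi_\tau-\log\tau=1-\log2$. So by \eqref{Az} and Lemma \ref{rate}, every limit point of $t^\kappa e^t\CW_{\lambda_0+z\hb}(a_t)$ as $t\to\infty$ has the form
\begin{equation}\label{large}
C_0'\,z^{\kappa-\gamma\dim U}e^{R(z\hb)}\bigl(S(\lambda_0)+o(1)\bigr)\qquad(z\to+\infty).
\end{equation}

\subsection{Proof of Proposition \ref{limit}}
Let $\mathcal E$ be the limit of $\mathcal E_t$ along any sequence $t\to\infty$ for which it exists. Fix an imaginary $\lambda_0$ with $\lambda_0(\bh)=0$, and put $e(z)=\mathcal E(\lambda_0+z\hb)$. If $w\bh=-\bh$, then $e(z)=\mathcal E(w\lambda_0-z\hb)$ near the imaginary axis. So $e$ is entire, and each estimate below for $\Re z>0$ has a counterpart for $\Re z<0$.

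The quotient $\Gamma_0/\Gamma_U$ does not depend on $z$. By (c), $\Gamma_U$ has $2d$ factors in its numerator and $\dim U$ in its denominator. So Stirling's formula gives, as $z\to+\infty$,
$$|(e^{l_0}\Gamma_U)(\lambda_0+z\hb)|\sim Ce^{R(z\hb)}z^\nu,\qquad\nu=\gamma(d-\dim U)-d+\hf\dim U,$$
with $C$ independent of $\lambda_0$. Since $\sum k\dim_F\mathfrak m_k=\dim U$, we have $2\kappa=\dim U-d$ over $\BR$ and $2\kappa=\dim U$ over $\BC$. In both cases $\nu=\kappa-\gamma\dim U$. Hence \eqref{large} gives
\begin{equation}\label{value}
\lim_{z\to+\infty}|e(z)|=C\,|S(\lambda_0)\Gamma_U(\lambda_0)/\Gamma_0(\lambda_0)|,
\end{equation}
where $C>0$ depends neither on $\lambda_0$ nor on the sequence.

By Lemma \ref{rate} and Stirling's formula, $|\Gamma_U|$ equals $e^{\pi|z|/2}$ up to powers of $|z|$ in the strip $0\le\Re z\le1$. So \eqref{type} gives $|e(z)|\le C(1+|z|)^N|\Re z|^{-N}$ for $|\Re z|\le1$. Averaging $\log|e|$ over discs removes the last factor. For $|\Re z|\ge1$, \eqref{type} gives $\log|e(z)|\le C|z|\log(2|z|)$.

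We apply the Phragm\'en--Lindel\"of principle in the four quadrants bounded by the real axis and the lines $\Re z=\pm1$. It shows that $e$ has polynomial growth. So $e$ is a polynomial, and by \eqref{value} it is constant. Therefore
$$|\mathcal E(\lambda)\Gamma_0(\lambda)|=C\,|S(\lambda)\Gamma_U(\lambda)|$$
for all imaginary $\lambda$. The right side does not depend on the sequence, so the limit exists. This proves Proposition \ref{limit} and Theorem \ref{thm3}.\qed

\end{document}
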